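# Unitary Synthesis via Sparse Regression: The Complexity–Distortion Function of Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to first order, how many gates are needed to approximate an $n$-qubit unitary to a fixed accuracy. We show that the cost of leaving an error with eigenvalue distribution $\nu$ is the logarithmic energy of $\nu$, in units of $4^n/\ln n$ ancilla-free Clifford+$T$ gates. This cost is sufficient for every unitary and necessary for almost all. It equals $\ln(2/\epsilon)$ for operator-norm error $\epsilon\in(0,2)$. For process fidelity $F$ it equals $F$ when $F\le 1/4$, and it has a third-order phase transition at $F=1/4$. The results extend to circuits with ancillas and to state preparation. The circuits come from the greedy encoder for sparse regression codes, applied to a multiplicative residual and guided by a time-reversed Brownian motion on the unitary group.

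## I. Introduction

Finding the size of the smallest circuit for a typical computation is one of the oldest problems of complexity theory. Shannon [1] and Lupanov [2] solved it for Boolean functions, where the answer is asymptotic to $2^n/n$. Pippenger [3] showed that allowing a fraction of errors multiplies this cost by the rate-distortion function of a random bit.

A quantum circuit over a finite gate set can only approximate a typical unitary, so the quantum problem is a rate-distortion problem from the start. At constant error and without ancillas, counting shows that $\Omega(4^n/\log n)$ gates are needed [4], [5, Sec. 4.5.4]. Exact decomposition [6], followed by optimal approximation of each rotation [7], gives $O(n4^n)$ gates. To our knowledge, no published result closes this gap or gives the size as a function of the accuracy.

This paper finds that function, using the key idea of Venkataramanan, Sarkar and Tatikonda [8]. Their lossy encoder replaces one large codebook by many small sections, and picks from each section the column best correlated with the current residual. Each section is independent of the residual, so the correlations are Gaussian and the best of $M$ gains about $\sqrt{2\ln M}$. Many such low-rate stages attain the Shannon limit exactly. We turn each stage into a small rotation of $n$ qubits. The contributions are as follows.

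- We determine the asymptotic circuit size for error criteria defined by the eigenvalue distribution of the error (Theorem 1). For process fidelity, the answer is given by the Gross–Witten–Wadia matrix model (Corollary 1).
- For operator-norm error $\epsilon$ and circuits on $m$ qubits, with $n\le m\le 2^{n/50}$, the size is $(1+o(1))\,4^n\ln(2/\epsilon)/\ln m$ (Theorem 2).
- Preparing an $n$-qubit state with fidelity $F$ takes $(1+o(1))\,2^n\ln\frac1{1-F}/\ln m$ gates (Theorem 3).

The closest earlier work is by Rosenthal [9]. He prepares any state with an optimal $O(2^n\log(1/\epsilon)/n)$ gates, using exponentially many ancillas. His method also approximates a residual successively in random frames, building on [10], but it does not give the constant or treat unitaries. Other work optimizes different resources: the number of $T$ gates [11]–[13], size and depth with continuous gates [14], and the depth of Clifford circuits, where the leading constant was found recently [15].

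Several of our tools are borrowed. The table look-up combines Lupanov's method, in the CNOT form of [16], with borrowed qubits [11], [17]. The reference flow is Biane's free unitary Brownian motion [18]. Its entropy identity is due to Voiculescu [19], and the link between drift and entropy cost underlies the large deviation bounds of [20]. Reversed diffusions have been used for data compression in [21], [22]. The moving barrier in Section V-C follows Batson, Spielman and Srivastava [23].

Section II constructs a stage and Section III describes the algorithm. Section IV states the results, Section V proves them, and Section VI lists open questions.

*Notation*: Let $N=2^n$ and $\tau=\frac1N\operatorname{Tr}$. We write $\|A\|$ for the operator norm, $\|A\|_2=\tau(A^\dagger A)^{1/2}$ and $A^\circ=A-\tau(A)I$. The empirical eigenvalue distribution of a unitary $R$ is $\mu_R$. A probability measure $\mu$ on the unit circle has moments $\mu_k=\int z^k d\mu$ and energy
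$$\mathcal E(\mu)=-\iint\ln|z-w|\,d\mu(z)\,d\mu(w)=\sum_{k\ge1}\frac{|\mu_k|^2}{k}.$$
The metric $\operatorname{dist}(\mu,\nu)=(\sum_{k\ge1}4^{-k}|\mu_k-\nu_k|^2)^{1/2}$ induces the weak topology. Asymptotic notation refers to $n\to\infty$ with $M$ and all accuracy parameters fixed. It is uniform in the target and in $m$.

## II. The Sparse Regression Stage

Fix a finite set $\mathcal G$ of one- and two-qubit gates that contains the Hadamard, $T$ and CNOT gates. Circuits act on $m$ qubits, where $n\le m\le 2^{n/50}$, and any two qubits may interact. A circuit *computes* the $n$-qubit unitary $V$ if it maps $\psi\otimes|0^{m-n}\rangle$ to $V\psi\otimes|0^{m-n}\rangle$ for all $\psi$. The case $m=n$ has no ancillas.

Fix $M=2^b$ and let $\ell=\lfloor n/10\rfloor$. Among the $n$ data qubits, choose disjoint registers $\mathsf c,\mathsf z,\mathsf y,\mathsf w$ of $1,\ell,b,b$ qubits. The *columns* are
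$$Q_{\alpha,z,u}=2^{\ell/2}\,X_{\mathsf c}\otimes|z\rangle\langle z|_{\mathsf z}\otimes Z^u_{\mathsf y}\otimes Z^\alpha_{\mathsf w},\qquad \alpha,u\in\{0,1\}^b,\quad z\in\{0,1\}^\ell,$$
acting as the identity on the other qubits. They are Hermitian, traceless, commuting and orthonormal under $\tau$.

The columns with a given pair $(\alpha,z)$ form a *section*, so there are $L=M2^\ell$ sections of $M$ columns each. A *codeword* takes one column from each section:
$$H_u=L^{-1/2}\sum_{\alpha,z}Q_{\alpha,z,u(\alpha,z)} .$$
It satisfies $\|H_u\|_2=1$ and $\|H_u\|\le\sqrt M$. The *rate* $\rho$, in nats per real dimension, is defined by
$$L\ln M=\rho N^2 .$$

*Frames*: In [8] each stage has fresh Gaussian columns. We cannot afford these, so we rotate fixed columns by a fresh random circuit. By [24], a local random circuit with $\operatorname{poly}(n,p,\log\frac1\delta)$ Haar-random two-qubit gates reproduces the Haar average of $W^{\otimes p}\otimes\bar W^{\otimes p}$ to within $\delta$ in operator norm. Approximating its gates by the Solovay–Kitaev theorem [5] gives a random Clifford+$T$ circuit $W$ of size $\operatorname{poly}(n)$ with
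$$\big\|\mathbb E\,W^{\otimes p}\otimes\bar W^{\otimes p}-\mathbb E_{\rm Haar}\,W^{\otimes p}\otimes\bar W^{\otimes p}\big\|\le 2^{-n^2},\qquad p\le n. \tag{1}$$
We call $W$ a *frame*. A *stage* is a unitary $\exp(i\theta W^\dagger H_uW)$ with $\theta\in\mathbb R$, multiplied by any global phase.

**Lemma 1.** Every stage is, up to a phase, within $N^{-3}$ in operator norm of a unitary computed with $(1+1/M+o(1))\,\rho N^2/\ln m$ gates.

*Proof:* See Appendix A.

## III. Greedy Synthesis Algorithm

Let $U$ be the target. The algorithm keeps a unitary residual and decreases a *potential* $\Phi$, which is a smooth function of the residual. Section V specifies the potential and the parameters.

*Step* 0: Draw a frame $W_0$ and set $R=W_0U$.

*Step* $j$, for $j=1,\dots,J$: Let $G$ be the negative gradient of $\Phi$ at $R$. That is, $G$ is the Hermitian matrix with $\frac{d}{dt}\Phi(e^{itK}R)|_{t=0}=-\tau(GK)$ for all Hermitian $K$. Draw a fresh frame $W$, and in each section choose
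$$u(\alpha,z)=\arg\max_u\ \tau(G\,W^\dagger Q_{\alpha,z,u}W). \tag{2}$$
Put $H=W^\dagger H_uW$ and replace $R$ by $e^{iK}R$, where
$$K=\theta H+h\,\tau(D)I. \tag{3}$$
Here $\theta,h>0$ are step sizes. The Hermitian matrix $D$ is a *reference drift*, against which we compare the greedy choice.

*Step* $J+1$: Output the inverse $V$ of the product of $W_0$ and the $J$ stages. The final residual is $V^\dagger U$.

### A. Circuit Complexity

We always have $J=O(1/\rho)=O(N^2)$, and the inverse of a stage is a stage. By Lemma 1, $V$ is computed up to a phase and an error $O(1/N)$ with
$$(1+1/M+o(1))\,J\rho\,N^2/\ln m+\operatorname{poly}(n) \tag{4}$$
gates. It remains to minimize the total rate $J\rho$.

### B. Heuristic Derivation of the Algorithm

The next lemma plays the role of Lemma 1 of [8]. Let $e_M$ be the expected maximum of $M$ independent standard Gaussians, and fix $\gamma<e_M/\sqrt{2\ln M}$. This ratio tends to 1 as $M$ grows, so $\gamma$ can be taken arbitrarily close to 1. We assume $\gamma\ge1/2$.

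**Lemma 2.** For large $n$, the following hold for every Hermitian $G$ and all matrices $A,B$ fixed before $W$ is drawn.

1. $\mathbb E\,\tau(GH)\ge\gamma\sqrt{2\rho}\,\|G^\circ\|_2$.
2. $\mathbb E\,|\tau(AHBH)-\tau(A)\tau(B)|\le N^{-4/5}\|A\|_2\|B\|_2$.
3. $\mathbb E\,|\tau(AH)|^2\le N^{-1}\|A\|_2^2$.

*Proof:* See Appendix B.

Part 1 and the Cauchy–Schwarz inequality show that the greedy choice does at least as well as any sufficiently small reference drift:
$$\text{if }\ \gamma\theta\sqrt{2\rho}\ge h\|D\|_2,\quad\text{then}\quad \mathbb E\,\tau(GK)\ge h\,\tau(G^\circ D^\circ)+h\,\tau(G)\tau(D)=h\,\tau(GD). \tag{5}$$

The rest of this subsection is heuristic and is not used in the proofs. Suppose $x=\tau(R)$ is real and positive, and we wish to increase it. By Lemma 2, one stage changes $x$ by about
$$\theta\sqrt{2\rho}\,\|\operatorname{Im}R\|_2-\theta^2x/2 .$$
While the spectrum is nearly uniform, $\|\operatorname{Im}R\|_2^2\approx1/2$. The best $\theta$ then increases $x^2$ by $\rho$, so a small fidelity $F$ costs total rate $F$.

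In general, a stage acts as Brownian noise of variance $\theta^2$ together with a drift of our choice, of norm $\theta\sqrt{2\rho}$. The noise spreads the eigenvalues. We choose the drift that makes this spreading run backwards in time. The rate spent then equals the energy gained.

## IV. Main Result

For a set $\mathcal S$ of probability measures on the circle, let $C(U,\mathcal S)$ be the least size of a circuit computing some $V$ with $\mu_{e^{i\varphi}V^\dagger U}\in\mathcal S$ for some phase $\varphi$. Let $\mathcal E(\mathcal S)=\inf_{\nu\in\mathcal S}\mathcal E(\nu)$. "Almost all" means all but a set of Haar measure $o(1)$.

**Theorem 1.** Let $n\le m\le2^{n/50}$, and fix $\mathcal S$ with $\mathcal E(\mathcal S)<\infty$.

(a) If $\mathcal S$ is open, then $C(U,\mathcal S)\le(\mathcal E(\mathcal S)+o(1))\,4^n/\ln m$ for every $U$.

(b) If $\mathcal S$ is closed, then $C(U,\mathcal S)\ge(\mathcal E(\mathcal S)-o(1))\,4^n/\ln m$ for almost all $U$.

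**Corollary 1.** Fix $F\in(0,1)$. Attaining process fidelity $|\tau(V^\dagger U)|^2\ge F$ takes $(g(F)+o(1))\,4^n/\ln m$ gates, in the worst case and for almost all $U$, where
$$g(F)=\begin{cases}F, & F\le 1/4,\\[2pt] \frac14-\frac12\ln\big(2-2\sqrt F\big), & F\ge1/4 .\end{cases}$$

*Proof:* We use the solution of the Gross–Witten–Wadia problem [25], [26]; see [27, Ch. 5] for a rigorous account. The maximizer of $\lambda\operatorname{Re}\mu_1-\mathcal E(\mu)$ has
$$(\mu_1,\mathcal E)=\Big(\frac\lambda2,\ \frac{\lambda^2}4\Big)\quad\text{for }0\le\lambda\le1,\qquad (\mu_1,\mathcal E)=\Big(1-\frac1{2\lambda},\ \frac14+\frac12\ln\lambda\Big)\quad\text{for }\lambda\ge1 .$$
Energy is invariant under rotation. Eliminating $\lambda$ therefore gives $\min\{\mathcal E(\mu):|\mu_1|^2\ge F\}=g(F)$. Since $g$ is continuous, the open set $\{|\mu_1|^2>F\}$ has the same infimum. Apply Theorem 1 to these two sets. ∎

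The operator norm is sensitive to single eigenvalues, so it needs a further argument.

**Theorem 2.** Fix $\epsilon\in(0,2)$. Attaining $\min_\varphi\|U-e^{i\varphi}V\|\le\epsilon$ takes
$$(1+o(1))\,\frac{4^n\ln(2/\epsilon)}{\ln m}$$
gates, in the worst case and for almost all $U$.

**Theorem 3.** Fix $F\in(0,1)$. Attaining $|\langle\phi|V|0^n\rangle|^2\ge F$ takes $(1+o(1))\,2^n\ln\frac1{1-F}/\ln m$ gates, in the worst case and for almost all states $\phi$.

*Remarks*:

1. We let $n\to\infty$ first and $M\to\infty$ afterwards. We obtain no explicit rate for the $o(1)$ terms.
2. With unlimited ancillas, the size in Theorem 2 is $\Theta(4^n/n)$. For the upper bound, take $m=\lfloor2^{n/50}\rfloor$. For the lower bound, a circuit of size $s$ involves at most $n+2s$ qubits, so the argument of Section V-A applies with that value of $m$.

### A. Accuracy versus Size Trade-off

A budget of $\kappa\,4^n/\ln m$ gates buys, for a typical unitary, operator-norm error $2e^{-\kappa}$ or fidelity $g^{-1}(\kappa)$. The fidelity grows linearly until $\kappa=1/4$. At that point a gap opens in the optimal error spectrum, and the third derivative of $g$ jumps. States show no such transition. A budget of $\kappa\,2^n/\ln m$ gates leaves infidelity $e^{-\kappa}$, which is the distortion-rate function of a complex Gaussian source.

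### B. Successive Refinement Interpretation

The residual follows a path of spectra $\nu(t)$. The rate spent on reaching $\nu(t)$ is $\mathcal E(\nu(t))$, up to an arbitrarily small loss. Stopping the algorithm early therefore gives a circuit that is nearly optimal for the error spectrum it leaves. This parallels the successive refinement of a Gaussian source in [8].

## V. Proofs of the Theorems

### A. The Lower Bounds

**Lemma 3.** Circuits on $m$ qubits with at most $s$ gates realize at most $2^{m+1}(8|\mathcal G|m)^s$ unitaries.

*Proof:* Put each gate in the earliest possible layer (the Cartier–Foata normal form). Each gate outside the first layer shares a qubit with a gate of the preceding layer. Call one such qubit its anchor. In the first layer, use any qubit of the gate as its anchor.

The anchors of the first layer are specified by $m$ bits. Those of each later layer are specified by two bits per gate of the preceding layer. Given its anchor, a gate has at most $2|\mathcal G|m$ choices of type, orientation and second qubit. So there are at most $2^{m+2s}(2|\mathcal G|m)^s$ descriptions with exactly $s$ gates. Now sum over the sizes. ∎

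The large deviation theorem of Hiai and Petz [27, Ch. 5] states that, for Haar-random $U$ and closed $\mathcal S$,
$$P(\mu_U\in\mathcal S)\le\exp\big(-(\mathcal E(\mathcal S)-o(1))N^2\big).$$
The set of all rotations of members of $\mathcal S$ is closed and has the same minimal energy. For fixed $V$, the matrix $V^\dagger U$ is Haar-random. Hence
$$P\big(C(U,\mathcal S)\le s\big)\le2^{m+1}(8|\mathcal G|m)^s\exp\big(-(\mathcal E(\mathcal S)-o(1))N^2\big).$$
This tends to zero if $s\le(\mathcal E(\mathcal S)-\eta)N^2/\ln m$ for a fixed $\eta>0$, which proves Theorem 1(b).

For Theorem 2, take $\mathcal S$ to be the measures supported on the arc $\{|z-1|\le\epsilon\}$. An arc of angle $\omega$ has logarithmic capacity $\sin(\omega/4)$ [28, Table 5.1]. Our arc thus has capacity $\epsilon/2$, so $\mathcal E(\mathcal S)=\ln(2/\epsilon)$.

For Theorem 3, combine Lemma 3 with the identity $P(|\langle\phi|\psi\rangle|^2\ge F)=(1-F)^{N-1}$, valid for fixed $\psi$ and Haar-random $\phi$.

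### B. Steering the Spectrum

Fix $\nu$ of finite energy and $\eta>0$. The next lemma provides a path from $\nu$ to the uniform measure, and shows that the reversed path is stable.

**Lemma 4.** There are probability measures $\nu(t)$ and real functions $q_t$ on the circle, jointly continuous in $(t,z)$ for $t\ge0$, and constants $r\in(\frac12,1)$ and $B,c,C>0$, with the following properties. Write $\beta_t=Be^{-ct/2}$.

(a) $\operatorname{dist}(\nu(0),\nu)\le\eta$ and $|q_t|\le\beta_t$. Also $|\nu_k(t)|\le\beta_t$ for all $k\ge1$.

(b) The moments and the drifts satisfy
$$\nu_k'=-\frac k2\sum_{j=0}^{k-1}\nu_j\nu_{k-j},\qquad \frac12\int_0^\infty\!\!\int q_t^2\,d\nu(t)\,dt\le\mathcal E(\nu).$$

(c) For any probability measure $\mu$, put $\Delta_k=\mu_k-\nu_k(t)$ and $\Psi_t(\mu)=\sum_{k\ge1}r^{2k}|\Delta_k|^2/k$. Then
$$\int q_t^2\,d\mu\le\int q_t^2\,d\nu(t)+C\beta_t^2\sqrt{\Psi_t(\mu)}, \tag{6}$$
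$$2\operatorname{Re}\sum_{k\ge1}r^{2k}\bar\Delta_k\Big(-\frac12\sum_{j=0}^{k-1}\mu_j\mu_{k-j}+i\int q_tz^k\,d\mu+\frac{\nu_k'(t)}k\Big)\le C\beta_t\Psi_t(\mu). \tag{7}$$

*Proof:* See Appendix C.

Choose $\zeta>0$ so small that $C\sqrt\zeta\int_0^\infty\beta_t^2\,dt\le\eta$, and so that $\Psi_0(\mu)\le\zeta$ implies $\operatorname{dist}(\mu,\nu(0))\le\eta$. Define
$$a_t^2=\int q_t^2\,d\nu(t)+C\beta_t^2\sqrt\zeta .$$
By part (a), we can fix $t_*$ with
$$\Psi_{t_*}(\text{uniform})\cdot\exp\Big(C\int_0^\infty\beta_t\,dt\Big)\le\zeta/2 .$$

A Haar unitary $W$ has $\mathbb E|\operatorname{Tr}W^k|^2=\min(k,N)$ [29]. By (1), $\mathbb E|\tau((W_0U)^k)|^2\to0$ for each fixed $k$. So some initial frame gives $\Psi_{t_*}(\mu_R)\le\Psi_{t_*}(\text{uniform})+o(1)$.

We now run time backwards from $t_*$. Suppose that at time $t$ the residual satisfies $\Psi_t(\mu_R)\le\zeta$. Apply one stage with
$$\Phi(R)=\Psi_t(\mu_R),\qquad D=q_t(R),\qquad h=2\gamma^2\rho/a_t^2,\qquad\theta=\sqrt h ,$$
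and move to time $t-h$. The function $a_t$ is continuous and positive on $[0,t_*]$, so $h=\Theta(\rho)$. By (6), $\|D\|_2\le a_t$, so (5) applies.

Let $R'=e^{iK}R$ and $\mu=\mu_R$. Taylor expansion gives
$$\tau(R'^k)-\mu_k=ik\,\tau(KR^k)-\frac{kh}2\sum_{j=0}^{k-1}\tau(R^jHR^{k-j}H)+O(k^3h^{3/2}). \tag{8}$$
The differential equation in (b) gives $\nu_k(t-h)=\nu_k(t)-h\nu_k'(t)+O(k^4h^2)$. If $\delta_k$ denotes the resulting change in $\Delta_k$, the potential changes by
$$2\operatorname{Re}\sum_k r^{2k}\bar\Delta_k\delta_k/k+\sum_kr^{2k}|\delta_k|^2/k .$$
The weights $r^{2k}$ absorb all powers of $k$. We estimate the contributions in turn.

- By part 3 of Lemma 2, the second sum has expectation $O(h/N+h^2)=o(h)$.
- The first term of (8) contributes $-\tau(GK)$ to the first sum. By (5), its expectation is at most $-h\tau(GD)$. This is the value obtained by putting $hq_t(R)$ in place of $K$.
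- By part 2 of Lemma 2, $\tau(R^jHR^{k-j}H)$ may be replaced by $\mu_j\mu_{k-j}$, at a total expected cost of $o(h)$.

The expected change is therefore at most $h$ times the left side of (7), plus $o(h)$. Hence some frame achieves
$$\Psi_{t-h}(\mu_{R'})\le(1+C\beta_th)\,\Psi_t(\mu_R)+o(h).$$

We iterate while $t\ge h$. By the choice of $t_*$, the potential never exceeds $\zeta/2+o(1)$, so the hypothesis of each step holds. The final time is $o(1)$, so the final residual has $\Psi_0(\mu_R)\le\zeta$. Thus $\operatorname{dist}(\mu_R,\nu)\le2\eta$. The number $J$ of stages satisfies
$$2\gamma^2\rho J=\sum_{\rm stages}a_t^2h=\int_0^{t_*}a_t^2\,dt+o(1)\le2\mathcal E(\nu)+\eta+o(1). \tag{9}$$

To prove Theorem 1(a), take $\nu\in\mathcal S$ with energy close to $\mathcal E(\mathcal S)$. Take $\eta$ so small that the ball of radius $3\eta$ about $\nu$ lies in $\mathcal S$. The rounding error $O(1/N)$ moves $\mu_R$ by $o(1)$. Substitute (9) into (4), and then let $\eta\to0$, $M\to\infty$ and $\gamma\to1$. ∎

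### C. Removing the Outliers

**Lemma 5.** For each $\eta\in(0,1)$ there is $\delta>0$ such that the following holds for large $n$. If $A$ is Hermitian with $\|A\|\le\pi$ and $\|A\|_2\le\delta$, then some product $S$ of stages with total rate at most $\eta$ satisfies $\|Se^{iA}-I\|\le\eta$.

*Proof:* Put $\sigma=\eta/30$, $\delta=\sigma\sqrt\eta/2$, $J=\lfloor\eta/\rho\rfloor$, $h=1/J$, $\theta=\sigma\sqrt h$ and $D=-A$. Then (5) applies. We feed in the target gradually. Starting from $R=I$, update
$$R'=e^{iK}R\,e^{ihA}.$$
After $J$ steps, $R=Se^{iA}$.

Let $X=R-I$, which is a normal matrix. For a barrier $v\in(0,1]$, define
$$\phi_i=\tau(|X/v|^i),\qquad\Phi_v(R)=\sum_{p=0}^n\phi_{2p},\qquad\Gamma=\sum_{p=1}^n2p\,\phi_{2p}.$$
The barrier starts at $v^2=100\sigma^2$, and $v^2$ increases by $100\sigma^2h$ at each step. Initially $\Phi_v=1$. We show that $\Phi_v\le2$ can be maintained. This bound implies
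$$\|X/v\|\le(2N)^{1/(2n)}\le2,$$
so at the end $\|X\|\le2\sqrt{200}\,\sigma\le\eta$.

Assume $\Phi_v(R)\le2$. For odd $i$ we have $\phi_i\le(\phi_{i-1}+\phi_{i+1})/2$. It follows that
$$\sum_{i\le2n}\phi_i\le4,\qquad\sum_{i\le2n-2}(i+1)\phi_i\le5+2\Gamma,\qquad\sum_{p=1}^np\,\phi_{2p-1}\le1+\Gamma/2 . \tag{10}$$
Also $\|(X/v)^i\|_2^2\le\|X/v\|^i\phi_i\le2(2N)^{i/(2n)}$ for $i\le2n$. Therefore
$$\|(X/v)^i\|_2\,\|(X/v)^{i'}\|_2\le2\sqrt{2N}\qquad\text{whenever }i+i'\le2n. \tag{11}$$

The matrix $R'$ is conjugate to $e^{ihA}e^{iK}R=R+Y$, where
$$Y=\big(iK+ihA-\theta^2H^2/2\big)R+O(h^{3/2})$$
in operator norm. Expand $\tau\big(((X+Y)^\dagger(X+Y))^p\big)$ in powers of $Y$. The step $h$ is exponentially small in $n$. By Hölder's inequality, the terms with three or more factors $Y$, and all the $O(h^{3/2})$ remainders, contribute $\operatorname{poly}(n)\,h^{3/2}=o(h)$ to $\Phi_v$. Three kinds of terms remain.

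- The terms linear in $K+hA$ sum to $-\tau(GK)-h\tau(GA)$. By (5), their expectation is at most 0.
- For each $p$, there are $2p$ terms $-\frac{\theta^2}2\tau(EH^2)$, where $E$ is a function of $R$ with modulus $|X|^{2p-1}$.
- For each $p$, the terms with two factors $Y$ have the form $\pm\theta^2\tau(EHE'H)$. Here $E$ and $E'$ are functions of $R$ with moduli $|X|^i$ and $|X|^{i'}$, and $i+i'=2p-2$. Each value of $i$ occurs at most $2p$ times.

Apply part 2 of Lemma 2 to the last two kinds. By (11), the errors total $\operatorname{poly}(n)N^{-3/10}h=o(h)$. Using (10),
$$\begin{aligned}\mathbb E\,\Phi_v(R')-\Phi_v(R)&\le\frac{\theta^2}{v^2}\Big[\sum_{p=1}^np\,\phi_{2p-1}+\sum_{i,i'\le2n-2}(i+i'+2)\phi_i\phi_{i'}\Big]+o(h)\\&\le\frac{50\sigma^2h}{v^2}(1+\Gamma)+o(h).\end{aligned}$$

Each $\phi_{2p}$ changes by $O(n\sqrt h)$ in one step. Raising the barrier therefore lowers the potential by $50\sigma^2h\Gamma/v^2+o(h)$. For some frame, the net increase is thus at most
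$$50\sigma^2h/v^2+o(h)\le h/2+o(h).$$
Over all $J$ steps, the potential stays below $3/2+o(1)$. ∎

We now prove the upper bound in Theorem 2. Fix a small $\eta$. Let $\nu$ be the measure of least energy on the arc $\{|z-1|\le\epsilon-2\eta\}$, so that $\mathcal E(\nu)=\ln\frac2{\epsilon-2\eta}$. Apply Section V-B to $\nu$.

Write the resulting residual as $R=e^{iA}R_1$, where $R_1$ is obtained by moving each eigenvalue of $R$ to a nearest point of the arc. Then $\|A\|_2^2$ is the integral, against $\mu_R$, of the squared angular distance to the arc. This function is continuous and vanishes on the support of $\nu$. So $\|A\|_2\le\delta$ once $\mu_R$ is close enough to $\nu$.

Lemma 5 now gives
$$\|SR-I\|\le\|Se^{iA}-I\|+\|R_1-I\|\le\epsilon-\eta,$$
which leaves room for the rounding error. The extra rate is at most $\eta$. Use (4), and let $\eta\to0$, $M\to\infty$ and $\gamma\to1$. ∎

### D. States

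Start from $\psi=|0^n\rangle$. At each step, choose the phase of $\psi$ so that $x=\langle\phi|\psi\rangle\ge0$. Apply (2) with
$$G=\tfrac i2\big(|\psi\rangle\langle\phi|-|\phi\rangle\langle\psi|\big).$$
This matrix is traceless, and $\operatorname{Tr}G^2=(1-x^2)/2$. Put $h=\gamma^2N\rho$, which is $o(1)$.

Part 1 of Lemma 2 gives $\mathbb E\operatorname{Tr}(GH)\ge\sqrt{h(1-x^2)}$. Part 2, with $A=|\psi\rangle\langle\phi|$ and $B=I$, gives $\mathbb E|\langle\phi|H^2|\psi\rangle-x|\le N^{-3/10}$. Hence, for $\theta=O(\sqrt h)$,
$$\mathbb E\operatorname{Re}\langle\phi|e^{i\theta H}|\psi\rangle\ge x+\theta\sqrt{h(1-x^2)}-\theta^2x/2-o(h).$$

Take $\theta=\sqrt{h(1-x^2)}/\max(x,\eta)$. Then some frame increases $x$ by at least
$$\frac{h(1-x^2)}{2\max(x,\eta)}-o(h).$$
Fix $F'\in(F,1)$. While $x\le\sqrt{F'}$, each stage raises $\int_0^x\frac{2\max(t,\eta)}{1-t^2}\,dt$ by at least $h-o(h)$. So $x$ reaches $\sqrt{F'}$ after $J$ stages, where
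$$Jh\le\ln\frac1{1-F'}+O(\eta^2)+o(1).$$
Since $J\rho N^2=JhN/\gamma^2$, the upper bound in Theorem 3 follows from (4). Let $F'\downarrow F$, $\eta\to0$, $M\to\infty$ and $\gamma\to1$. ∎

## VI. Discussion

At any fixed accuracy, the counting bound for quantum circuits is attained with its exact constant. Low-rate greedy stages lose no rate, and a table look-up converts $\ln m$ nats into one gate. Together they make the circuit size equal to a rate-distortion function.

Three cases remain open. For more than $2^{n/50}$ qubits we obtain only the order of growth. The look-up uses exact reversible logic, so the upper bounds do not cover every universal gate set. Finally, we count all gates, and the corresponding function for $T$ gates alone is not determined here.

## Appendix A: Proof of Lemma 1

We first show that, for every $f:\{0,1\}^\ell\to\{0,1\}$, the diagonal gate $(-1)^{cyf(z)}$ has an exact circuit with $(1+o(1))2^\ell/\log_2m$ gates. Here $c$ and $y$ are single qubits. Let $k$ be the largest power of two with $k\le m/4$. Take two registers $a$ and $v$ of $k$ other qubits each. Their initial contents are arbitrary and will be restored. Arithmetic is over $\mathbb F_2$.

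*Bilinear phases.* For any $k\times k$ matrix $B$, the gate $(-1)^{a^TBv}$ equals the map $v\mapsto v+B^Ta$ conjugated by Hadamard gates on $v$. Split $a$ into groups of at most $d=\lfloor\log_2k-2\log_2\log_2k\rfloor$ bits. For each nonzero parity of a group, do three things: compute it on one of its own wires, add it to those bits of $v$ that need it, and uncompute it.

Each bit of $v$ needs at most one parity per group. The total is at most
$$\lceil k/d\rceil\big(k+2d\,2^d\big)+2k=(1+o(1))\,k^2/\log_2k$$
gates.

*The table.* Write $z=(z_1,z_2,z_3,z_4)$, with $z_2,z_3,z_4\in[k]$ and $z_1\in[I]$, where $I=2^\ell/k^3$. Since $m\le2^{n/50}$, we have $I\ge k$. Let $f_{ij}$ be the $k\times k$ matrix $f(i,\cdot,j,\cdot)$, taken to be zero when an index is out of range. Define the commuting involutions
$$P_i:\ a\mapsto a+cy\,[z_1=i]\,e_{z_2},\qquad P'_j:\ v\mapsto v+[z_3=j]\,e_{z_4}.$$
A NOT gate with $q$ controls has an exact circuit of size $O(q)$, using one borrowed qubit [17]. So $P_i$ costs $O(kn)$ gates and $P'_j$ costs $O(k\log k)$.

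Let $a_i$ be the content of $a$ after $P_1,\dots,P_i$, and define $v_j$ likewise. Then
$$cy\,f(z)=\sum_{i=1}^I\sum_{j=1}^k(a_i+a_{i-1})^Tf_{ij}(v_j+v_{j-1})=\sum_{i=0}^I\sum_{j=0}^ka_i^TB_{ij}v_j,$$
where $B_{ij}=f_{ij}+f_{i+1,j}+f_{i,j+1}+f_{i+1,j+1}$.

Visit the pairs $(i,j)$ row by row, in alternating directions, and apply $(-1)^{a^TB_{ij}v}$ at each. Then restore $a$ and $v$. This uses $O(I)$ gates $P_i$ and $O(Ik)$ gates $P'_j$. Since $n\le8k$, the total is
$$(I+1)(k+1)(1+o(1))\frac{k^2}{\log_2k}+O(Ikn+Ik^2\log k)=(1+o(1))\frac{2^\ell}{\log_2m}.$$

*The stage.* Let $\Lambda_\alpha$ be the diagonal gate $(-1)^{c\langle u(\alpha,z),y\rangle}$, and let $E_\alpha=\exp(i\theta M^{-1/2}X_{\mathsf c}Z^\alpha_{\mathsf w})$. The columns commute, so
$$e^{i\theta H_u}=\prod_\alpha\Lambda_\alpha E_\alpha\Lambda_\alpha .$$
Two adjacent gates $\Lambda$ merge into one gate of the same form, whose table is the sum of their tables. This leaves $M+1$ such gates. Each is a product of $b$ gates of the kind constructed above, so together they cost
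$$(1+o(1))\frac{(M+1)\,b\,2^\ell}{\log_2m}=\Big(1+\frac1M+o(1)\Big)\frac{L\ln M}{\ln m}.$$
Each $E_\alpha$ is a one-qubit rotation conjugated by $O(b)$ Clifford gates. The Solovay–Kitaev theorem approximates it to within $N^{-3}/M$ with $\operatorname{poly}(n)$ gates. The frame and its inverse also cost $\operatorname{poly}(n)$, which is negligible. ∎

## Appendix B: Proof of Lemma 2

We compute only moments of fixed order $p$. By (1), assuming that $W$ is Haar-random changes them by at most $N^{O(p)}2^{-n^2}$, after normalizing the matrices. We therefore make this assumption.

We use the Weingarten formula [30]. Consider a product of traces in which fixed matrices $A_1,\dots,A_p$ alternate with matrices $W^\dagger B_iW$. Its expectation is
$$\sum_{\sigma,\pi\in S_p}\operatorname{Wg}(\sigma^{-1}\pi)\operatorname{Tr}_{\sigma'}(A)\operatorname{Tr}_\pi(B).$$
Here $\operatorname{Tr}_\pi$ is the product of traces along the cycles of $\pi$, and $\sigma'$ is $\sigma^{-1}$ composed with a fixed permutation. That permutation is the identity if each trace contains a single $A_i$. Also $\operatorname{Wg}(\mathrm{id})=N^{-p}(1+O(N^{-2}))$, and all other values are $O(N^{-p-1})$. For traceless matrices, only permutations without fixed points contribute.

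*Part 1.* The columns are traceless, so we may assume $G=G^\circ$ and $\|G\|_2=1$. Fix a section, and let $Q$ be a combination of its columns with a real unit coefficient vector. Then $\|Q\|_2=1$ and $\|Q\|\le\sqrt M\,N^{1/20}$. For $j\ge2$,
$$|\operatorname{Tr}G^j|\le N^{j/2},\qquad|\operatorname{Tr}Q^j|\le N^{j/2}\big(\|Q\|/\sqrt N\big)^{j-2},$$
with equality when $j=2$.

In the formula for $\mathbb E[\operatorname{Tr}(GW^\dagger QW)^p]$, each term in which $\sigma=\pi$ is a pairing tends to 1. Every other term tends to 0. These limits are the moments of a standard Gaussian.

By the method of moments and the Cramér–Wold theorem, the $M$ statistics $\operatorname{Tr}(GW^\dagger Q_{\alpha,z,u}W)$ of the section converge to independent standard Gaussians. This holds along every sequence of matrices $G$ and sections, and the second moments are bounded. So the expected maximum is $e_M+o(1)$, uniformly. Summing over sections,
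$$\mathbb E\,\tau(GH)=\frac{\sqrt L}N\,(e_M+o(1))=\sqrt{2\rho}\;\frac{e_M+o(1)}{\sqrt{2\ln M}} .$$

*Part 2.* Every codeword lies in the real span of $d=M^22^\ell=O(N^{1/10})$ commuting, traceless Pauli operators. Let $P_1,\dots,P_d$ be their conjugates by $W$. Then $H=\sum_ih_iP_i$ with $\sum_ih_i^2=1$. Whatever columns are selected, the Cauchy–Schwarz inequality gives
$$|\tau(AHBH)-\tau(A)\tau(B)|\le\Big(\sum_{i,j}|\xi_{ij}|^2\Big)^{1/2},$$
where
$$\xi_{ij}=\tau(A^\circ P_iB^\circ P_j)+\tau(A)\tau(B^\circ P_jP_i)+\tau(B)\tau(A^\circ P_iP_j).$$

The last two terms vanish when $i=j$. Otherwise $P_iP_j$ is the conjugate of a traceless Pauli operator, and any such conjugate $P$ satisfies
$$\mathbb E|\tau(AP)|^2=\|A^\circ\|_2^2/(N^2-1). \tag{12}$$

For the first term, apply the Weingarten formula with $p=4$ to $\mathbb E|\operatorname{Tr}(A^\circ P_iB^\circ P_j)|^2$. The Pauli factor has at most two cycles, so it is at most $N^2$ in modulus. The other factor is at most $N^2\|A\|_2^2\|B\|_2^2$, and the Weingarten factor is $O(N^{-4})$. Altogether,
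$$\mathbb E|\xi_{ij}|^2=O(N^{-2})\,\|A\|_2^2\|B\|_2^2 .$$
The expectation in part 2 is therefore $O(d/N)\|A\|_2\|B\|_2$, which suffices.

*Part 3.* We have $|\tau(AH)|^2\le\sum_i|\tau(AP_i)|^2$. Now apply (12). ∎

## Appendix C: Proof of Lemma 4

*The flow.* Take $r_0<1$ close to 1, and let $\nu(0)$ be the Poisson smoothing of $\nu$, with moments $r_0^k\nu_k$. Then $\operatorname{dist}(\nu(0),\nu)\le\eta$ and $\mathcal E(\nu(0))\le\mathcal E(\nu)$. Fix $\kappa\in(1,1/r_0)$. The function
$$\psi_0(z)=1+2\sum_{k\ge1}\nu_k(0)z^k=\int\frac{1+r_0zw}{1-r_0zw}\,d\nu(w)$$
is analytic on $|z|\le\kappa$. Its real part there is at least some $c>0$.

For $|z|<\kappa$ and $t\ge0$, Rouché's theorem shows that the equation $\omega=z\,e^{-t\psi_0(\omega)/2}$ has exactly one root $\omega_t(z)$ in $|\omega|<\kappa$. This root is simple. Put $\psi_t=\psi_0\circ\omega_t$. Then $\psi_t$ is analytic in $|z|<\kappa$ and smooth in $t$, with $\psi_t(0)=1$ and $\operatorname{Re}\psi_t\ge c$. Since $|\omega_t|\le\kappa e^{-ct/2}$, we have $|\psi_t-1|\le\beta_t$ for a suitable $B$. Implicit differentiation gives
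$$\partial_t\psi=-\tfrac14\,z\,\partial_z(\psi^2).$$

For $|z|=1$, put $p_t(z)=\operatorname{Re}\psi_t(\bar z)$ and $q_t(z)=\operatorname{Im}\psi_t(\bar z)$. Let $\nu(t)$ be the measure with density $p_t$ relative to the uniform measure. Then $\psi_t=1+2\sum_k\nu_k(t)z^k$. By Cauchy's estimate, the Fourier coefficients of $q_t$ satisfy $|\hat q_l|\le\beta_t\kappa^{-|l|}$, and the moments obey the same bound. This proves (a).

Write $[\,\cdot\,]_k$ for the $k$th Taylor coefficient, and omit the argument $t$. For $k\ge1$,
$$[\psi^2]_k=4\sum_{j=0}^{k-1}\nu_j\nu_{k-j},\qquad\nu_k'=-\frac k8[\psi^2]_k,\qquad i\int q\,z^k\,d\nu=\frac14[\psi^2]_k . \tag{13}$$
The last identity holds because $2pq=\operatorname{Im}\psi(\bar z)^2$.

*The cost.* Let $\langle\cdot\rangle$ denote the mean over the unit circle. By (13) and Parseval's identity,
$$\frac{d}{dt}\mathcal E(\nu(t))=-\frac18\operatorname{Re}\big\langle(\bar\psi-1)\psi^2\big\rangle=-\frac18\big(\langle p^3\rangle+\langle pq^2\rangle-1\big).$$
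Since $\langle\psi^3\rangle=1$, we have $\langle p^3\rangle=1+3\langle pq^2\rangle$. The derivative therefore equals $-\frac12\int q^2\,d\nu$. Integrating in $t$ proves (b).

*Stability.* Choose $r\in(\max(\frac12,\frac1\kappa),1)$ so close to 1 that
$$2B\sum_{l\in\mathbb Z}\kappa^{-|l|}\,|r^{-l}-1|\le c/2 . \tag{14}$$
This is possible by dominated convergence. Set $\Delta_0=0$, $\Delta_{-k}=\bar\Delta_k$ and $x_k=r^k|\Delta_k|$.

The Fourier coefficients of $q^2$ are $O(\beta_t^2(|l|+1)\kappa^{-|l|})$. Since $\kappa r>1$, the Cauchy–Schwarz inequality gives (6).

For (7), let $\chi=1+2\sum_k\mu_kz^k$, which has nonnegative real part in the unit disc. Let $e=(\chi-\psi)/2=\sum_{k\ge1}\Delta_kz^k$. By (13), the expression in parentheses in (7) equals
$$-\frac14\big[(\chi+\psi)e\big]_k+i\sum_{j\in\mathbb Z}\hat q_{j-k}\Delta_j .$$
We bound three contributions to the left side of (7).

1. By Parseval's identity, the first term contributes $-\frac12$ times the mean of $\operatorname{Re}(\chi+\psi)\,|e|^2$ over $|z|=r$. This is at most $-\frac c2\sum_kx_k^2$.

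2. Consider the terms with $j\ge1$. The matrix $(\hat q_{j-k})$ is Hermitian, so $\sum_{j,k\ge1}r^{k+j}\bar\Delta_k\hat q_{j-k}\Delta_j$ is real. We may thus replace the weight $r^{2k}$ by $r^{2k}-r^{k+j}$. By (14), these terms contribute at most
$$2\sum_{j,k\ge1}|\hat q_{j-k}|\,|r^{k-j}-1|\,x_jx_k\le\frac c2\sum_kx_k^2 .$$

3. The terms with $j\le-1$ contribute at most
$$2\beta_t\Big(\sum_{k\ge1}\kappa^{-k}|\Delta_k|\Big)^2\le2\beta_t\Big(\sum_{k\ge1}k(\kappa r)^{-2k}\Big)\Psi_t(\mu).$$

The first two bounds cancel, and the third gives (7). ∎
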